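\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}[1]{\lvert#1\rvert}
\let\leq\leqslant
\let\geq\geqslant

\title{A short proof of the regularity lemma for hypergraphs\\ of bounded VC\texorpdfstring{$_2$}{2} dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regular partitions of general $3$-graphs may need a wowzer-type number of parts. Gishboliner, Shapira and Wigderson proved that $\twr(\twr(\poly(1/\eta)))$ parts suffice for error $\eta$ when the VC$_2$ dimension is bounded. Their proof develops a cylinder regularity lemma for hypergraphs and combines it with the hypergraph counting lemma.

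We give a two-page proof that uses neither. A greedy argument, which needs only Jensen's inequality, finds polynomially many vertices from which almost all of the hypergraph can be predicted. One application of Szemer\'edi's lemma then gives the theorem, with the better bound $\twr(2^{\poly(1/\eta)})$. A further page lowers the bound to $\twr(\poly(1/\eta))$, as those authors conjectured. This is optimal up to the polynomial.
\end{abstract}

\section{Introduction}

\subsection{Background}

Szemer\'edi's regularity lemma \cite{Sze} splits every graph into boundedly many pieces, most of which look random. Gowers \cite{Gow97} showed that the number of pieces must sometimes be a tower\footnote{We set $\twr(0)=1$ and $\twr(t+1)=2^{\twr(t)}$, and round non-integer arguments up. Logarithms are to base $2$.} whose height is polynomial in the inverse of the error. Graphs of bounded VC dimension behave much better. By results of Alon, Fischer and Newman \cite{AFN} and Lov\'asz and Szegedy \cite{LS}, sharpened by Fox, Pach and Suk \cite{FPS}, they can be split into polynomially many pieces, most of which are nearly empty or nearly complete.

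The regularity lemmas for $3$-graphs of Frankl and R\"odl \cite{FR} and Gowers \cite{Gow06} partition both the vertices and the pairs of vertices. Besides the error $\eta$, they involve a function $\psi$ that prescribes how quasirandom the classes of pairs must be in terms of their densities. For polynomial $\psi$ the number of vertex parts is of wowzer type, that is, an iterated tower. Moshkovitz and Shapira \cite{MS} proved that this cannot be avoided.

One may hope to do better under the following ternary version of bounded VC dimension, which originates in work of Shelah \cite{She14}.

\begin{definition}
A \emph{shattered $K_{d,d}$} in a $3$-graph $\h$ consists of two disjoint $d$-sets $A,B\subseteq V(\h)$ such that each subset of $A\times B$ equals $\{(a,b)\in A\times B: abv\in E(\h)\}$ for some $v\in V(\h)$. The largest $d$ for which one exists is the \emph{VC$_2$ dimension} of $\h$.
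\end{definition}

\subsection{Regular partitions when the VC\texorpdfstring{$_2$}{2} dimension is bounded}

Chernikov and Towsner \cite{CT} and Terry and Wolf \cite{TW} showed that a $3$-graph of bounded VC$_2$ dimension has regular partitions that are \emph{homogeneous}: most of their cells have density close to $0$ or $1$. Terry \cite{Ter23} proved that polynomially many classes of pairs between any two vertex parts suffice. None of these results improved the wowzer bound on the number of vertex parts. That was done by Gishboliner, Shapira and Wigderson.

\begin{theorem}[\cite{GSW}; informal, see Theorem~\ref{thm:main}]\label{thm:informal}
Let $\psi$ be a polynomial. Every large $3$-graph of bounded VC$_2$ dimension has an $(\eta,\psi)$-homogeneous partition with at most $\twr(\twr(\poly(1/\eta)))$ vertex parts.
\end{theorem}

To our knowledge, theirs is the only proof in the literature. The purpose of this paper is to give a much simpler one. It happens to give a better bound, namely $\twr(2^{\poly(1/\eta)})$. A short supplement, which is not needed for Theorem~\ref{thm:informal}, removes the exponential and confirms \cite[Conjecture 6.6]{GSW}.

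\begin{theorem}[Informal, see Theorem~\ref{thm:single}]\label{thm:single informal}
In Theorem~\ref{thm:informal}, it suffices to use $\twr(\poly(1/\eta))$ vertex parts, with $\poly(1/\eta)$ classes of pairs between any two of them.
\end{theorem}

Results of Terry \cite{Ter2,Ter3} show that a tower of polynomial height is necessary already in VC$_2$ dimension $1$; see \cite[Proposition 1.5]{GSW}.

\subsection{Outline of the proof of Theorem~\ref{thm:informal}}

The proof in \cite{GSW} obtains homogeneity from quasirandomness. It first establishes a cylinder regularity lemma for $3$-graphs, by an energy increment that applies a graph regularity lemma in every round. The hypergraph counting lemma then shows that the quasirandom cells are nearly empty or nearly complete. Finally, the cylinders are converted into a true partition, and its graphs are regularized again.

We obtain homogeneity directly. Bounded VC$_2$ dimension means that some three-dimensional pattern of edges and non-edges never occurs in $\h$. Let $W$ be \emph{any} dense set of triples. By convexity, $W$ contains many boxes of the same shape as the pattern. Ask these boxes to agree with the pattern one cell at a time. No box survives to the end, so at some cell almost all of the remaining boxes fail. Now freeze the vertices outside that cell. This leaves a polynomially large subset of $W$ on which $\h$ is almost constant, and the subset is cut out of $W$ by conditions on pairs, because any other cell shares at most two vertices with the chosen one. We remove this subset from $W$ and repeat. Since $W$ is arbitrary, nothing has to be regularized between rounds.

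After polynomially many rounds, few triples remain. Let $U$ be the set of all vertices that were frozen. We color each pair $xy$ by the set of $u\in U$ with $xyu\in E(\h)$, and apply Szemer\'edi's lemma to this coloring. This is the required partition.

Several ingredients have precedents. Treating one cell at a time and freezing the other vertices is a standard way to prove counting lemmas. The closest statement we know is due to Conlon, Fox and Sudakov \cite[Lemma 2.1 and the proof of Theorem 3.1]{CFS}, and extends an idea of Erd\H os and Hajnal \cite{EH}: a $3$-graph with a forbidden induced subgraph is almost constant on the triangles of some graph with many triangles. Our observation is that for a tripartite pattern this works inside an arbitrary dense set $W$, and can therefore be iterated. The count of boxes goes back to Erd\H os \cite{Erd}, and the iteration is the greedy construction of a decision list \cite{Riv}. Approximation from boundedly many fixed vertices appears, without bounds, in the packing lemma of Chernikov and Towsner \cite{CT,CT2}. The last step, in which the graphs are regularized once and homogeneity survives by averaging, is taken from \cite{GSW}.

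\paragraph{Organization}
Section~\ref{sec:defs} contains the definitions and precise statements. Sections~\ref{sec:predict} and~\ref{sec:main} prove Theorem~\ref{thm:informal}. The supplement giving Theorem~\ref{thm:single informal} is in Section~\ref{sec:single}. Section~\ref{sec:conclusion} has some remarks, including a counterexample to another conjecture from \cite{GSW}. For completeness, the appendix proves the two standard lemmas about quasirandom graphs that we use.

\section{Formal definitions and statements}\label{sec:defs}

Throughout, $\h$ is a $3$-graph on a set $V$ of $n$ vertices, and $\mu$ is the uniform probability measure on $V^3$. We write $h:V^3\to\{0,1\}$ for the indicator function of the edges. It is symmetric, and it vanishes on triples with a repeated vertex.

\subsection{Homogeneous partitions}

We use Gowers's notions \cite{Gow06}, as in \cite{GSW}. Let $G$ be a bipartite graph of density $\rho$ between $X$ and $Y$, and put $F=\mathbf 1_G-\rho$. Then $G$ is \emph{$\alpha$-quasirandom} if
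\begin{equation}\label{eq:qr}
\E_{x,x'\in X}\,\E_{y,y'\in Y}\,F(x,y)F(x',y)F(x,y')F(x',y')\leq\alpha .
\end{equation}

A \emph{chain partition} $\Q=(\Q_V,\Q_E)$ consists of a partition $\Q_V$ of $V$ and, for any two distinct parts $X,Y\in\Q_V$, a partition $\Q_E(X\times Y)$ of the pairs between them into bipartite graphs, called \emph{edge parts}. Suppose that $x_1,x_2,x_3$ lie in distinct vertex parts. The edge parts containing $x_1x_2$, $x_1x_3$ and $x_2x_3$ form a tripartite graph $G$. The \emph{chain} of $(x_1,x_2,x_3)$ is $G$ together with the triangles of $G$ that are edges of $\h$. We write $d(\h\mid G)$ for the proportion of triangles of $G$ that are edges of $\h$, and $\delta(G)$ for the product of the densities of the three edge parts.

\begin{definition}
Let $\eta>0$ and $\psi:(0,1)\to(0,1)$, and set $\psi(1)=1$. A chain is \emph{$(\eta,\psi)$-homogeneous} if its three edge parts are $\psi(\delta(G))$-quasirandom and $d(\h\mid G)\in[0,\eta]\cup[1-\eta,1]$. A chain partition is \emph{$(\eta,\psi)$-homogeneous} if, for at least $(1-\eta)n^3$ triples in $V^3$, the chain is defined and is $(\eta,\psi)$-homogeneous.
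\end{definition}

The density condition is vacuous for $\eta>1/2$, so we assume that $\eta\leq1/2$.

\subsection{Formal statements of the theorems}

\begin{theorem}\label{thm:main}
For every $d$ there is $C=C(d)$ with the following property. Let $0<\eta\leq1/2$, and let $\psi:(0,1)\to(0,1)$ be any increasing function with $\psi(x)\leq x$. Then every $3$-graph with VC$_2$ dimension at most $d$ and $n\geq8/\eta^2$ vertices has an $(\eta,\psi)$-homogeneous chain partition with
\[
\ab{\Q_V}\leq\twr\bigl(3\,\psi(\gamma)^{-3}\bigr),\qquad\text{where }\gamma=2^{-\eta^{-C}}.
\]
\end{theorem}

\begin{theorem}\label{thm:single}
Under the same hypotheses, and for a suitable $C=C(d)$, there is an $(\eta,\psi)$-homogeneous chain partition with $\ab{\Q_V}\leq\twr\bigl(\psi(\eta^C)^{-4}\bigr)$ and with $\ab{\Q_E(X\times Y)}\leq\eta^{-C}$ for all distinct $X,Y\in\Q_V$.
\end{theorem}

In \cite[Theorem 2.9]{GSW}, $\psi$ is a polynomial and the bound is written as $\twr(\twr(\psi(\eta)^{-O_d(1)}))$. To put our bounds in this form, note that $\psi(x)=cx^p$ satisfies $\psi(\eta^t)\geq\psi(\eta)^t$ for all $t\geq1$, since $c\leq1$. By Jensen's inequality, so does every polynomial $\psi$ with nonnegative coefficients, since these sum to at most $1$.\footnote{An arbitrary polynomial $\psi$ is $(c+o(1))x^p$ as $x\to0$. So it satisfies $\psi(\eta^t)\geq\psi(\eta)^{4t}$ once $\eta$ is small in terms of $\psi$, which serves equally well; for the remaining $\eta$ the constant may depend on $\psi$. The proof in \cite{GSW} needs such a comparison too. It ends with a tower of height at least $16\psi(\gamma')^{-3}$, where the bound on $1/\gamma'$ is itself a tower. Theorem~\ref{thm:main} improves on this for every $\psi$.} Taking $t=\eta^{-C}$ in Theorem~\ref{thm:main} gives
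\[
3\,\psi(\gamma)^{-3}\leq3\,\psi(\eta^t)^{-3}\leq\psi(\eta)^{-4t}\leq2^{\psi(\eta)^{-C-3}},
\]
so the inner tower is replaced by a single exponential. Taking $t=C$ in Theorem~\ref{thm:single} gives $\ab{\Q_V}\leq\twr(\psi(\eta)^{-4C})$.

\subsection{Prediction from a small set of vertices}

\begin{definition}
Let $U\subseteq V$. The \emph{$U$-view} of $(x_1,x_2,x_3)\in V^3$ is the list of values
\[
h(x_i,x_j,u)\quad(1\leq i<j\leq3,\ u\in U)\qquad\text{and}\qquad h(x_i,u,u')\quad(1\leq i\leq3,\ u,u'\in U).
\]
A function on $V^3$ is \emph{$U$-determined} if its value at a triple depends only on the $U$-view of that triple. A subset of $V^3$ is $U$-determined if its indicator function is.
\end{definition}

Boolean combinations of $U$-determined sets are $U$-determined, and they remain so when $U$ is enlarged. The proof of Theorem~\ref{thm:main} uses the VC$_2$ dimension only through the next statement.

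\begin{proposition}\label{prop:predict}
For every $d$ there are integers $r,k$ such that the following holds for all $0<\eps\leq1/4$. If $\h$ has VC$_2$ dimension at most $d$, then there are a set $U\subseteq V$ with $\ab U\leq r\eps^{-2k}$ and a $U$-determined function $g:V^3\to\{0,1\}$ with $\mu(g\neq h)\leq2\eps$.
\end{proposition}

\section{Greedy prediction}\label{sec:predict}

Assume that $\h$ has VC$_2$ dimension at most $d$. Let $A$ and $B$ be disjoint sets of size $D=d+1$, and let $\Gamma$ be the family of all subsets of $A\times B$. Put $r=\ab A+\ab B+\ab\Gamma$ and $k=\ab A\ab B\ab\Gamma$. We call the elements of $A\times B\times\Gamma$ \emph{cells}, and list them as $e_1,\dots,e_k$. The \emph{pattern} $\sigma$ is defined by $\sigma(a,b,R)=1$ if $(a,b)\in R$, and $\sigma(a,b,R)=0$ otherwise.

A map $\varphi:A\sqcup B\sqcup\Gamma\to V$ sends each cell $e$ to a triple $\varphi(e)\in V^3$. We call $\varphi$ a \emph{copy} of $\sigma$ if $h(\varphi(e))=\sigma(e)$ for every cell $e$. Although we do not require injectivity, \emph{$\h$ has no copy of $\sigma$}. Indeed, in a copy, the choice $R=A\times B$ shows that $\varphi(A)$ and $\varphi(B)$ are disjoint, and the singletons $R$ show that $\varphi$ is injective on $A$ and on $B$. So $\varphi(A),\varphi(B)$ would be a shattered $K_{D,D}$.

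\begin{lemma}\label{lem:boxes}
For every $W\subseteq V^3$, a uniformly random map $\varphi$ sends all $k$ cells into $W$ with probability at least $\mu(W)^k$.
\end{lemma}

\begin{proof}
Let $t(a,b,c)$ be this probability when the three sides have sizes $a,b,c$. Given the images of the last two sides, the $a$ vertices of the first side meet their constraints independently, each with the same probability $\xi$. By Jensen's inequality, $t(a,b,c)=\E[\xi^a]\geq(\E\xi)^a=t(1,b,c)^a$. Doing the same for the other two sides gives $t(a,b,c)\geq t(1,1,1)^{abc}=\mu(W)^{abc}$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $0<\eps\leq1/4$, and let $W\subseteq V^3$ be $U$-determined with $\mu(W)\geq\eps$. Then there are $U'\supseteq U$ with $\ab{U'}\leq\ab U+r$ and a $U'$-determined set $S\subseteq W$ with $\mu(S)\geq\eps^{2k}$, such that $h$ takes the same value on all but at most an $\eps$-fraction of $S$.
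\end{lemma}

\begin{proof}
Choose $\varphi$ uniformly at random. For $0\leq i\leq k$, let $\mathcal E_i$ be the event that
\[
\varphi(e_j)\in W\ \text{ for all }j\leq k,\qquad\text{and}\qquad h(\varphi(e_j))=\sigma(e_j)\ \text{ for all }j\leq i,
\]
and let $p_i$ be its probability. Lemma~\ref{lem:boxes} gives $p_0\geq\eps^k$, and $p_k=0$ because $\sigma$ has no copy. Hence
\begin{equation}\label{eq:telescope}
\sum_{i=1}^k\eps^{k-i}(\eps p_{i-1}-p_i)=\eps^kp_0-p_k\geq\eps^{2k}.
\end{equation}
The weights $\eps^{k-i}$ sum to less than $2$, so $\eps p_{i-1}-p_i\geq\eps^{2k+1}$ for some $i$. By averaging, we can fix the values of $\varphi$ outside the three vertices of $e_i$ so that this inequality holds for the conditional probabilities. Let $U'$ consist of $U$ and the fixed values.

Only the triple $x=\varphi(e_i)$ is still random, and it is uniform on $V^3$. Let $S$ be the set of $x$ for which $\mathcal E_{i-1}$ holds. Then $S\subseteq W$, and the inequality reads
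\[
\eps\,\mu(S)-\mu\bigl(\{x\in S:h(x)=\sigma(e_i)\}\bigr)\geq\eps^{2k+1}.
\]
Thus $\mu(S)\geq\eps^{2k}$, and $h=1-\sigma(e_i)$ on all but at most an $\eps$-fraction of $S$.

It remains to check that $S$ is $U'$-determined. The only condition that $\mathcal E_{i-1}$ places on the cell $e_i$ is $x\in W$, and $W$ is $U$-determined. For $j\neq i$, the triple $\varphi(e_j)$ arises from $x$ by replacing at least one coordinate with a fixed vertex of $U'$. So $h(\varphi(e_j))$ is either a constant or an entry of the $U'$-view of $x$. The same is true of every entry of the $U$-view of $\varphi(e_j)$, and these entries decide whether $\varphi(e_j)\in W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:predict}]
Start with $U=\varnothing$ and $W=V^3$. While $\mu(W)\geq\eps$, apply Lemma~\ref{lem:step}, define $g$ on $S$ to be the majority value of $h$ there, and replace $(U,W)$ by $(U',W\setminus S)$. The new $W$ is determined by the new $U$. Each round lowers $\mu(W)$ by at least $\eps^{2k}$, so the process stops with $\ab U\leq r\eps^{-2k}$. Set $g=0$ on the final $W$.

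All the sets $S$, and the final $W$, are determined by the final $U$. Hence so is $g$. The errors of $g$ have measure at most $\eps$ on the disjoint union of the sets $S$, and at most $\eps$ on the final $W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:informal}}\label{sec:main}

We use Szemer\'edi's lemma for edge-colored graphs. Given some colorings of the pairs of $V$, call two disjoint vertex sets an \emph{$\alpha$-regular pair} if every color class of every coloring is $\alpha$-quasirandom between them. The usual proof gives the following bound; see Appendix~\ref{app}.

\begin{lemma}[Szemer\'edi's regularity lemma]\label{lem:szemeredi}
Suppose we are given $\alpha>0$, a partition $\p_0$ of $V$, and at most $s$ colorings of the pairs of $V$, with any number of colors. Then $\p_0$ has a refinement $\p$ with $\ab\p\leq\twr(\log\ab{\p_0}+2s\alpha^{-3})$ such that at most $\alpha n^2$ pairs $(x,y)\in V^2$ lie in two distinct parts that do not form an $\alpha$-regular pair.
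\end{lemma}

Let $\h,\eta,\psi$ be as in Theorem~\ref{thm:main}. Put $\eps=\eta^2/8$, take $U$ and $g$ from Proposition~\ref{prop:predict}, and let $N=\ab U$. Since $n\geq1/\eps$, we can split $V$ into at most $3/\eps$ sets of size at most $\eps n$. Split these further according to the list $(h(x,u,u'))_{u,u'\in U}$ of each vertex $x$, and call the result $\p_0$. Then $\log\ab{\p_0}\leq N^2+\log(3/\eps)$, so
\begin{equation}\label{eq:poly}
N\leq\eta^{-O_d(1)}\qquad\text{and}\qquad\log\ab{\p_0}\leq\eta^{-O_d(1)}.
\end{equation}
Color the pairs of $V$ with at most $2^N$ colors by
\[
\chi(x,y)=\{u\in U:xyu\in E(\h)\}.
\]
Every refinement $\p$ of $\p_0$ gives a chain partition $\Q(\p)$, whose vertex partition is $\p$ and whose edge parts are the color classes of $\chi$ between two parts. Call $(x,y)\in V^2$ \emph{$\gamma$-good} if $x$ and $y$ lie in distinct parts, and the edge part containing $xy$ is $\psi(\gamma)$-quasirandom with density at least $\gamma^{1/3}$.

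\begin{lemma}\label{lem:good}
Suppose that all but at most $4\eps n^2$ pairs are $\gamma$-good. Then for at least $(1-\eta)n^3$ triples, all three pairs are $\gamma$-good and the chain in $\Q(\p)$ is $(\eta,\psi)$-homogeneous.
\end{lemma}

\begin{proof}
Outside a set of measure $12\eps$, all three pairs of a triple are $\gamma$-good. The chain of such a triple is defined and has $\delta(G)\geq\gamma$. As $\psi$ is increasing, its edge parts are $\psi(\delta(G))$-quasirandom.

Group the triples whose chain is defined according to their ordered triple of vertex parts and their three edge parts. Each group is the set of triangles of one chain. Its members have the same $U$-view, so $g$ is constant on it. If $\eta<d(\h\mid G)<1-\eta$, then $g\neq h$ on more than an $\eta$-fraction of the group. Such groups therefore have total measure at most $2\eps/\eta$. Finally, $12\eps+2\eps/\eta=\frac32\eta^2+\frac14\eta\leq\eta$.
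\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:poly}, we can choose $C=C(d)$ so that $\gamma=2^{-\eta^{-C}}$ satisfies $2^N\gamma^{1/3}\leq\eps$ and $\log\ab{\p_0}\leq1/\gamma$. Apply Lemma~\ref{lem:szemeredi} to $\p_0$ and the single coloring $\chi$, with $\alpha=\psi(\gamma)\leq\gamma\leq\eps$. The resulting partition $\p$ has at most $\twr(3\alpha^{-3})$ parts.

At most $\eps n^2$ pairs lie inside a part, and at most $\eps n^2$ lie between two parts that are not $\alpha$-regular. At most $2^N\gamma^{1/3}n^2\leq\eps n^2$ lie in edge parts of density less than $\gamma^{1/3}$. All other pairs are $\gamma$-good, so $\Q(\p)$ is $(\eta,\psi)$-homogeneous by Lemma~\ref{lem:good}.
\end{proof}

\section{Proof of Theorem~\ref{thm:single informal}}\label{sec:single}

We took $\gamma$ exponentially small only because $\chi$ may have $2^N$ colors. We now show that polynomially many colors cover almost all of a regular pair. In the same spirit, Terry \cite{Ter23} bounded the number of edge parts by finding an auxiliary set system of bounded VC dimension.

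We need two classical facts. The first is the Sauer--Shelah lemma \cite{Sau,She72}. Let $\mathcal F$ be a family of subsets of an $N$-set, and suppose that every $m$-set $T$ has a subset that is not of the form $F\cap T$ with $F\in\mathcal F$. Then $\ab{\mathcal F}\leq\sum_{i<m}\binom Ni\leq(N+1)^m$. The second is the counting lemma for graphs, in the following form; see Appendix~\ref{app}. We keep the notation of Sections~\ref{sec:predict} and~\ref{sec:main}.

\begin{lemma}\label{lem:counting}
For $a\in A$ and $b\in B$, let $G_{ab}$ be an $\alpha$-quasirandom bipartite graph of density at least $\beta$ between $X$ and $Y$. If $D^2\alpha^{1/4}<\beta^{D^2}$, then there are vertices $x_a\in X$ and $y_b\in Y$, not necessarily distinct, with $x_ay_b\in G_{ab}$ for all $a,b$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Put $m=\ab\Gamma$, $s=(N+1)^m$ and $\beta=\eps/s$. By \eqref{eq:poly}, we can choose $C=C(d)$ so that $\gamma=\eta^C$ satisfies
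\[
D^2\gamma^{1/4}<\beta^{D^2}\qquad\text{and}\qquad\log\ab{\p_0}+2s\leq1/\gamma.
\]
In particular $\gamma^{1/3}<\beta$. For each $m$-set $T\subseteq U$, define a coloring by $\chi_T(x,y)=\chi(x,y)\cap T$. Together with $\chi$, these are at most $s$ colorings. Apply Lemma~\ref{lem:szemeredi} to them and to $\p_0$, with $\alpha=\psi(\gamma)\leq\gamma\leq\eps$. We obtain a partition $\p$ with at most $\twr(\alpha^{-4})$ parts.

Fix an $\alpha$-regular pair of parts $X,Y$. We claim that for every $m$-set $T\subseteq U$, some color $L_T\subseteq T$ of $\chi_T$ has density less than $\beta$ (possibly zero) between $X$ and $Y$. Suppose this fails for $T$, and write $T=\{u_R:R\in\Gamma\}$. Lemma~\ref{lem:counting} gives $x_a\in X$ and $y_b\in Y$ with
\[
\chi_T(x_a,y_b)=\{u_R:(a,b)\in R\}\qquad\text{for all }a\in A,\ b\in B.
\]
This says that $h(x_a,y_b,u_R)=\sigma(a,b,R)$ for every cell. So $\sigma$ has a copy, a contradiction.

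Discard each $(x,y)\in X\times Y$ for which $\chi_T(x,y)=L_T$ for some $T$. This removes at most $s\beta\ab X\ab Y=\eps\ab X\ab Y$ pairs. By the Sauer--Shelah lemma, $\chi$ takes at most $s$ values on the remaining pairs. Those of these $s$ colors that have density less than $\beta$ cover at most $\eps\ab X\ab Y$ pairs. Hence at most $2\eps\ab X\ab Y$ pairs of $X\times Y$ lie in edge parts of density less than $\gamma^{1/3}$.

As before, at most $2\eps n^2$ pairs lie inside a part or between two parts that are not $\alpha$-regular. So all but at most $4\eps n^2$ pairs are $\gamma$-good, and Lemma~\ref{lem:good} applies. Finally, between any two vertex parts, merge all edge parts of density less than $\gamma^{1/3}$ into one. This does not change the chain of a triple whose three pairs are $\gamma$-good, and it leaves at most $\gamma^{-1/3}+1\leq\eta^{-C}$ edge parts.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

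\subsection{Hypergraphs with few copies of a pattern}

It is remarked in \cite{GSW} that Theorem~\ref{thm:informal} remains true if $\h$ has few copies of some tripartite pattern, rather than none. Our proof gives this too. Let $\sigma$ be any pattern on a box with $k$ cells, and suppose that a random map is a copy with probability at most $\eps^{2k}/2$. Then the sum in \eqref{eq:telescope} is at least $\eps^{2k}/2$, so some $i$ still has $\eps p_{i-1}-p_i\geq\eps^{2k}/4\geq\eps^{2k+1}$. The rest of the proof of Theorem~\ref{thm:main} is unchanged.

\subsection{Graph partitions}

Let $\h$ be tripartite, with parts $X,Y,Z$ of equal size. An \emph{$\eps$-graph partition} with $M$ graphs \cite{GSW} is an $M$-coloring of each of $X\times Y$, $X\times Z$ and $Y\times Z$, together with a function of the three colors of a triple that agrees with $h$ on all but an $\eps$-fraction of $X\times Y\times Z$. For bounded VC$_2$ dimension, Proposition~\ref{prop:predict} gives $M\leq2^{\poly(1/\eps)}$: apply it with $\eps/54$, and color each pair by the entries of the $U$-view that involve only that pair. The bound in \cite{GSW} is a tower, and \cite[Conjecture 6.8]{GSW} proposes $M=\poly(1/\eps)$. That conjecture is false, and an exponential is needed.

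\begin{proposition}
Let $q$ be a prime power and $\eps=\frac1{8(q+1)}$. There is a tripartite $3$-graph with equal parts and VC$_2$ dimension at most $1$, all of whose $\eps$-graph partitions have $M\geq\frac12\exp\bigl(\frac1{128\eps}\bigr)$.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be the points and lines of a projective plane of order $q$, so both have size $\ell=q^2+q+1$. Let $I\subseteq X\times Y$ be the set of $\ell(q+1)$ incidences, and let $Z$ be the family of all subsets of $I$. Define $\h_0$ by making $xyz$ an edge when $(x,y)\in z$.

Suppose that $\{a,a'\},\{b,b'\}$ is a shattered $K_{2,2}$ in $\h_0$. Some vertex forms an edge with all four pairs, so $\{a,a'\}$ lies in one part and $\{b,b'\}$ in another. We may assume that $a,a'\notin Z$. Then $a$ and $a'$ have only one common neighbor in the incidence graph, which forces $b,b'\in Z$. Only that common neighbor can form edges with both $ab$ and $a'b$, whereas shattering requires four such vertices. So $\h_0$ has VC$_2$ dimension at most $1$.

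Obtain $\h$ by blowing up each part uniformly so that the three parts have equal size. A copy of $\sigma$ (with $D=2$) in $\h$ would project to one in $\h_0$, so $\h$ also has VC$_2$ dimension at most $1$. Given an $\eps$-graph partition of $\h$, choose a random representative of each vertex of $\h_0$. By averaging, some choice gives $M$-colorings that predict $\h_0$ on all but an $\eps$-fraction of $X\times Y\times Z$.

The predicted link of $z\in Z$ depends only on the colors of the $2\ell$ pairs containing $z$, so there are at most $M^{2\ell}$ predicted links. By Markov's inequality, at least half of the sets $z$ differ from their predicted link in at most $2\eps\ell^2\leq\ab I/4$ pairs. By Hoeffding's inequality, a fixed graph is this close to at most an $\exp(-\ab I/8)$-fraction of $Z$. Therefore $M^{2\ell}\geq\frac12\exp(\ell(q+1)/8)$, which gives the bound.
\end{proof}

\subsection{Dependence on the dimension}

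The exponent in Proposition~\ref{prop:predict} is $2k=2(d+1)^22^{(d+1)^2}$. For graphs of VC dimension $d$, the corresponding exponent is linear in $d$ \cite{FPS}.

\begin{question}
Does Theorem~\ref{thm:single} hold with $C$ polynomial in $d$?
\end{question}

\appendix
\section{Proofs of the standard graph lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:szemeredi}]
Let $f$ range over the indicator functions of the color classes of all the colorings, viewed as symmetric functions on $V^2$ that vanish on the diagonal. For a partition $\p$, let $f_\p$ be obtained by averaging $f$ over each $X\times Y$ with $X,Y\in\p$. Put $q(\p)=\sum_f\E[f_\p^2]$. Then $0\leq q(\p)\leq\sum_f\E[f]\leq s$. If $\p'$ refines $\p$, then $q(\p')-q(\p)=\sum_f\E[(f_{\p'}-f_\p)^2]$.

Start with $\p=\p_0$, and suppose that more than $\alpha n^2$ pairs lie between distinct parts that are not $\alpha$-regular. For each such pair of parts $\{X,Y\}$, choose $f$ so that $F=f-f_\p$ violates \eqref{eq:qr}. Fixing suitable $x',y'$ gives functions $u:X\to[-1,1]$ and $v:Y\to[-1,1]$ with
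\[
\E_{x\in X,\,y\in Y}\,(f-f_\p)(x,y)\,u(x)v(y)>\alpha.
\]
The left side is linear in $u$ and in $v$, so we may take both to be $\pm1$-valued. Split $X$ by the sign of $u$ and $Y$ by the sign of $v$, and let $\p'$ be the common refinement of all these splits. The last inequality remains true with $f_{\p'}$ in place of $f$. By Cauchy--Schwarz, $(f_{\p'}-f_\p)^2$ has average more than $\alpha^2$ on $X\times Y$, and by symmetry also on $Y\times X$. Hence $q(\p')>q(\p)+\alpha^3$.

The process therefore stops within $s\alpha^{-3}$ rounds. A round turns $K$ parts into at most $K2^{K-1}\leq2^{2^K}$ parts, and $\ab{\p_0}\leq\twr(\log\ab{\p_0})$. The bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
If $F$ satisfies \eqref{eq:qr}, then two applications of Cauchy--Schwarz give $\ab{\E_{x,y}F(x,y)u(x)v(y)}\leq\alpha^{1/4}$ for all $u,v$ with values in $[-1,1]$. Choose all $x_a\in X$ and $y_b\in Y$ independently and uniformly. In $\E\prod_{a,b}\mathbf 1_{G_{ab}}(x_a,y_b)$, replace the factors by their densities one at a time. No factor other than the one indexed by $(a,b)$ involves both $x_a$ and $y_b$, so each replacement changes the expectation by at most $\alpha^{1/4}$. The original expectation is thus at least $\beta^{D^2}-D^2\alpha^{1/4}>0$.
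\end{proof}

\end{document}
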